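# Exponential growth of tubular cluster algebras by counting degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, from the definition of mutation, that the tubular cluster algebras of types $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$ have exponential growth. Each of the four quivers is an affine Dynkin star with one extra vertex. Mutating at the extra vertex, or sweeping through the star, changes the degrees of the cluster variables by $(x,y)\mapsto(x+py,y)$ or $(x,y)\mapsto(x,x+y)$. As in Euclid's algorithm, the final pair determines the sequence of moves.

## 1. Introduction

Let $\Delta$ be a star-shaped tree with centre $c$, whose arms have

$$(1,1,1,1),\qquad(2,2,2),\qquad(3,3,1)\qquad\text{or}\qquad(5,2,1)$$

vertices. Form a quiver by adding a vertex $o$, a double arrow $o\Rightarrow c$, and an arrow $j\to o$ for each neighbour $j$ of $c$ in $\Delta$. Orient the edges of $\Delta$ at $c$ away from $c$, and its other edges arbitrarily. The cluster algebras of these quivers are the *tubular cluster algebras* of types $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$; see [BGJ, Figure 1].

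Seeds are counted up to renaming of vertices. A cluster algebra has *exponential growth* if the number of seeds within $n$ mutations of a fixed seed is bounded below by an exponentially growing function of $n$.

**Theorem.** *Tubular cluster algebras, with any coefficients, have exponential growth. More precisely, let $K=5,14,24,45$ in the four types respectively. There is a seed $\Sigma_0$ from which, for every $m\ge0$, at least $2^m$ distinct seeds can be reached by at most $Km$ mutations.*

### Previous proofs

Fomin, Shapiro and Thurston [FST, §11] settled type $D_4^{(1,1)}$, which comes from the four-punctured sphere, using mapping class groups.

Barot, Geiss and Jasso [BGJ] gave two proofs for all four types. Both rest on the categorification of these algebras by sheaves on weighted projective lines [BG]. The first also uses the automorphism group of the cluster category [BKL]. The second uses Hübner's mutations of tilting sheaves, Farey triples, and separate mutation sequences for each type. Its verification for the two largest types is left to the reader.

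The most elementary earlier proof known to me is the independent one of Felikson, Shapiro, Thomas and Tumarkin [FSTT]. For each exceptional type they find two mutation sequences that preserve the quiver. They then verify the hypotheses of the ping-pong lemma by a case-by-case analysis of the piecewise linear action on $g$-vectors. Their paper also treats the other exceptional types, including the non-simply-laced ones.

The full cluster modular groups were later computed by Fraser [F] for $E_7^{(1,1)}$ and $E_8^{(1,1)}$, and by Greenberg and Kaufman [GK] for the doubly extended types in general.

### What is new

The contribution is the proof, which also gives the explicit bound above. It uses no result from the literature. In particular it needs no categories, surfaces, $g$-vectors or Laurent phenomenon.

The same two moves work in all four types, and one calculation verifies them. The only input that depends on the type is the small table in Lemma 1. Section 3 shows how to avoid even that.

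Two observations make this possible. First, exponential growth needs only a free monoid, so the moves never have to be inverted. Second, there is a two-dimensional cone of degree vectors that both moves preserve and on which both act linearly. This removes the piecewise linear analysis.

The ingredients have precedents. Mutation at one end of a double arrow is a cluster Dehn twist [I]. The sweep is the bipartite Coxeter mutation of [FZ], and the degree rule is the recurrence for denominator vectors from the same paper. The pair $(x,y)$ and the two moves are modelled on the rank and degree of sheaves and on the tubular mutations of [LM]. The final count is a variant of the Calkin–Wilf tree [CW].

## 2. Proof of the theorem

Let $V$ be the vertex set of $\Delta$. Let $V_n\subset V$ consist of the vertices whose distance from $c$ has the same parity as $n$.

### Step 1. The initial seed

Any single arrow within an arm can be reversed by mutations. Let $W$ be the part of the arm beyond the arrow. If the arrow points into $W$, mutate once at each vertex of $W$, taking heads of arrows before their tails. Each vertex is a sink when its turn comes, so these mutations only reverse arrows. The arrows inside $W$ are reversed twice, and the chosen arrow once. If the arrow points out of $W$, use sources instead.

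We may therefore choose a seed $\Sigma_0$ whose quiver is as in Section 1, with every edge of $\Delta$ oriented from $V_0$ to $V_1$.

### Step 2. Degrees

Assign integer degrees, to be chosen in Step 5, to the cluster variables of $\Sigma_0$. Give coefficients degree $0$. The degree of a polynomial is the largest degree of its monomials, and $\deg(F/G)=\deg F-\deg G$. This gives every cluster variable a well-defined degree.

The exchange relation at a vertex $k$ is

$$X_kX_k'=\lambda\prod_{i\to k}X_i+\lambda'\prod_{k\to j}X_j,$$

where $\lambda,\lambda'$ are coefficients, equal to $1$ in the coefficient-free case. It involves no subtraction. So every cluster variable is a quotient of sums of monomials, and leading terms never cancel. Hence

$$\deg X_k'=\max\Big(\sum_{i\to k}\deg X_i,\ \sum_{k\to j}\deg X_j\Big)-\deg X_k, \tag{1}$$

with arrows counted with multiplicity.

### Step 3. A periodic sequence

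Regard the vertices of $\Delta$ as the standard basis of $\mathbb Z^V$. Let $M$ be the adjacency matrix of $\Delta$, so that $(Mv)(i)$ is the sum of $v(j)$ over the neighbours $j$ of $i$. Define

$$u_0=2c,\qquad u_1=Mc,\qquad u_{n+2}=Mu_{n+1}-u_n. \tag{2}$$

By induction, $u_n$ is supported on $V_n$.

**Lemma 1.** *All entries of all $u_n$ are nonnegative, and $u_{n+2r}=u_n$, where $r=1,2,3,5$ in the four types respectively.*

*Proof.* Call the arms $a,b,e,f$ in the order listed in Section 1, and number the vertices of each arm outwards. Starting from $u_0=2c$, the recurrence gives:

| | $D_4^{(1,1)}$ | $E_6^{(1,1)}$ | $E_7^{(1,1)}$ | $E_8^{(1,1)}$ |
|---|---|---|---|---|
| $u_1$ | $a_1+b_1+e_1+f_1$ | $a_1+b_1+e_1$ | $a_1+b_1+e_1$ | $a_1+b_1+e_1$ |
| $u_2$ | $u_0$ | $c+a_2+b_2+e_2$ | $c+a_2+b_2$ | $c+a_2+b_2$ |
| $u_3$ | | $u_1$ | $a_1+a_3+b_1+b_3$ | $a_1+a_3+b_1$ |
| $u_4$ | | | $u_2$ | $c+a_2+a_4$ |
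| $u_5$ | | | | $a_1+a_3+a_5+e_1$ |
| $u_6$ | | | | $u_4$ |

In each case $u_{r+1}=u_{r-1}$. The recurrence reads the same backwards, so $u_{r+i}=u_{r-i}$ for $0\le i\le r$. Thus $u_{2r}=u_0$ and $u_{2r+1}=Mu_0-u_1=u_1$. The sequence therefore repeats, and each term is one of $u_0,\dots,u_r$. ∎

Put $\beta_n=c+u_1+\dots+u_n$, so that $\beta_0=c$. Then

$$M\beta_n=2\beta_n+u_{n+1}-u_n. \tag{3}$$

For $n=0$ this says $Mc=u_1$. Adding the identity $Mu_{n+1}=u_n+u_{n+2}$ passes from $n$ to $n+1$.

Put $\delta=\beta_{2r}-\beta_0=u_1+\dots+u_{2r}$ and $p=\delta(c)$. Lemma 1 and (3) give

$$\beta_n\ge0,\qquad\delta\ge0,\qquad M\delta=2\delta,\qquad p\ge u_{2r}(c)=2. \tag{4}$$

### Step 4. The two moves

Let $Q_n$ be the quiver on $V\cup\{o\}$ with the following arrows:

- the edges of $\Delta$, oriented from $V_n$ to $V_{n+1}$;
- $u_n(j)$ arrows $o\to j$ for each $j\in V_n$;
- $u_{n+1}(k)$ arrows $k\to o$ for each $k\in V_{n+1}$.

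These multiplicities are nonnegative by Lemma 1. The quiver of $\Sigma_0$ is $Q_0$.

For positive integers $x,y$, say that a seed has *shape* $S_n(x,y)$ if, for some naming of its vertices:

- its quiver is $Q_n$;
- the variable at $o$ has degree $x$;
- the degrees of the variables on $V$ form the vector $x\beta_n+y\delta$.

Since $Q_{2r}=Q_0$ and $\beta_{2r}=\beta_0+\delta$, we have

$$S_{2r}(x,y)=S_0(x,x+y). \tag{5}$$

**Lemma 2.**

(a) *Mutation at $o$ turns shape $S_0(x,y)$ into shape $S_0(x+py,y)$.*

(b) *Mutation at all vertices of $V_{n+1}$ turns shape $S_n(x,y)$ into shape $S_{n+1}(x,y)$.*

*Proof.* (a) In shape $S_0(x,y)$ the degrees are $x$ at $o$, $x+py$ at $c$, and $y\delta(i)$ at every other vertex $i$.

The arrows into $o$ come from the neighbours of $c$ in $\Delta$, whose degrees sum to $y(M\delta)(c)=2py$. The two arrows out of $o$ contribute $2(x+py)$. By (1), the new degree at $o$ is $x+2py$.

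The mutation turns each triangle $o\Rightarrow c\to j\to o$ into $c\Rightarrow o\to j\to c$ and changes no other arrows. Exchange the names $o$ and $c$. The quiver is again $Q_0$, now with degree $x+py$ at $o$ and $(x+py)+py$ at $c$. This is shape $S_0(x+py,y)$.

(b) No two vertices of $V_{n+1}$ are adjacent, so mutating at one does not affect the arrows at another.

The paths of length two through $k\in V_{n+1}$ have the form $j\to k\to o$, with $j$ a neighbour of $k$ in $\Delta$. For each $j\in V_n$, the mutations therefore create

$$(Mu_{n+1})(j)=u_n(j)+u_{n+2}(j)$$

arrows $j\to o$. After cancelling against the $u_n(j)$ arrows $o\to j$, there remain $u_{n+2}(j)$ of them. All arrows at $V_{n+1}$ are reversed. The new quiver is thus $Q_{n+1}$.

Write $d=x\beta_n+y\delta$ and let $k\in V_{n+1}$, so that $u_n(k)=0$. In (1), the arrows out of $k$ contribute $xu_{n+1}(k)$. By (3) and (4), the arrows into $k$ contribute

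$$(Md)(k)=2d(k)+xu_{n+1}(k).$$

This is at least as large, because $d(k)\ge0$. So the new degree at $k$ is $d(k)+xu_{n+1}(k)$. The new degree vector is $d+xu_{n+1}=x\beta_{n+1}+y\delta$. ∎

### Step 5. Counting

From a seed of shape $S_0(x,y)$ we can now reach seeds of shape $S_0$ with parameters

$$L(x,y)=(x+py,\,y)\qquad\text{and}\qquad R(x,y)=(x,\,x+y).$$

The move $L$ is the single mutation of Lemma 2(a). The move $R$ applies Lemma 2(b) for $n=0,\dots,2r-1$ and then (5). It takes $r|V|$ mutations. As $|V|=5,7,8,9$, this number is $K$.

Choose the initial degrees so that $\Sigma_0$ has shape $S_0(1,1)$. Each of the $2^m$ words of length $m$ in $L$ and $R$ leads, in at most $Km$ mutations, to a seed of some shape $S_0(x,y)$.

*The seed determines $(x,y)$.* Its quiver has exactly one double arrow. The variables at the tail and head of that arrow have degrees $x$ and $x+py$.

*The pair $(x,y)$ determines the word.* After $L$ we have $x>y$, and after $R$ we have $x<y$. So the pair determines the last letter. Both maps are injective, so we can undo that letter and repeat.

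The $2^m$ seeds are therefore distinct. If $\Sigma$ is any seed, at distance $\ell$ from $\Sigma_0$, then at least $2^{\lfloor(n-\ell)/K\rfloor}$ seeds lie within $n$ mutations of $\Sigma$ for every $n\ge\ell$. This proves the theorem. ∎

## 3. Complements

Nothing in this section is needed for the theorem.

**An example.** In type $D_4^{(1,1)}$, list the degrees at $o$, at $c$, and at any one leaf. Shape $S_0(x,y)$ is $(x,\,x+2y,\,y)$. Mutating at the four leaves gives $(x,\,x+2y,\,x+y)$. Mutating next at $c$ gives $(x,\,3x+2y,\,x+y)$, which is $S_0(x,x+y)$.

**Clusters.** The $2^m$ seeds also have distinct unordered clusters. By the table, the largest degree in shape $S_0(x,y)$ is $x+py$ and the sum of all degrees is $2x+sy$, where

$$(p,s)=(2,6),\ (3,12),\ (4,18),\ (6,30).$$

Since $s\ne2p$, these two numbers determine $(x,y)$.

**Lemma 1 without the table.** Apart from the value of $r$, Lemma 1 follows from a standard property of affine Dynkin diagrams. The integral quadratic form

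$$q(v)=\|v\|^2-\tfrac12\langle v,Mv\rangle$$

is positive semidefinite. It vanishes exactly on the multiples of a vector $\eta$ with positive entries and $M\eta=2\eta$.

*Periodicity.* As $\Delta$ is bipartite, the eigenvalues of $M$ lie in $[-2,2]$. In the eigenspace for $2\cos\theta$, the component of $u_n$ is $2\cos n\theta$ times that of $c$. Hence $\|u_n\|\le2$. A bounded integer sequence satisfying the reversible recurrence (2) is periodic. Its period is even, because $u_n$ is supported on $V_n$ and $u_0\neq0$.

*Nonnegativity.* Let $v_n=u_n+u_{n+1}$. By (2), both $q(v_n)$ and $q(v_{n+1})$ equal $\|u_{n+1}\|^2-\langle u_n,u_{n+2}\rangle$. So $q(v_n)=q(v_0)=4-t\le1$, where $t$ is the number of arms.

If an integer vector $v=v^+-v^-$ has nonzero positive and negative parts, then

$$q(v)=q(v^+)+q(v^-)+\langle v^+,Mv^-\rangle\ge2.$$

Thus $v_n\ge0$ or $v_n\le0$. By (2), $\langle\eta,u_n\rangle=2\eta(c)>0$ for all $n$, so $v_n\ge0$. Since $u_n$ and $u_{n+1}$ have disjoint supports, $u_n\ge0$.
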